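\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\def\pp{\medskip{\parindent 0pt \it Proof.\ }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\RHom}{\operatorname{RHom}}

\title[A Bennequin Inequality for Virtual Legendrian Knots]{A Bennequin Inequality for Virtual Legendrian Knots, and the Limits of Their Vassiliev Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bennequin inequality for virtual Legendrian knots. Hence not every virtual framed knot is Legendrian, which answers a question of Cahn and Levi. We then show that for every $n$ a single virtual framed knot contains virtual Legendrian knots of each genus $0,1,\dots,n$, all with the same Vassiliev invariants. Finally we show that Vassiliev invariants are incomplete even without the contact structure: infinitely many distinct two-component virtual links in spherical cotangent bundles have the same Vassiliev invariants, for every coefficient group.
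\end{abstract}

Manifolds and maps are smooth. Surfaces and knots are oriented, and embeddings and diffeomorphisms of surfaces preserve orientation. The projection $ST^*F\to F$ is denoted by $\pi$.

\section{Introduction}

This paper has two aims. One is to decide which virtual framed knots come from virtual Legendrian knots. The other is to find out what Vassiliev invariants fail to see in the virtual theory. We show that they lose information twice: once in passing from Legendrian to framed objects, and again, for links, among the smooth objects themselves.

We begin with the setting, which was introduced by Cahn and Levi \cite{CL} following a suggestion of Chernov. The spherical cotangent bundle $ST^*F$ of a surface carries a natural contact structure. A generic Legendrian knot in it projects to a cooriented {\it wavefront} on $F$. The signed number of cusps of the front is the {\it Maslov number} $\mu$. A {\it virtual Legendrian knot} is a Legendrian knot in some $ST^*F$, up to Legendrian isotopy and the addition or removal of handles of $F$ away from the front. Virtual topological and virtual framed knots and links in spherical cotangent bundles are defined in the same way. The {\it genus} of a virtual knot, in any of these categories, is the least genus of a surface over which it can be represented. A virtual knot of genus $0$ is called {\it classical}.

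Vassiliev invariants of Legendrian knots were studied by Fuchs and Tabachnikov \cite{FT}, Goryunov \cite{Goryunov}, Hill \cite{Hill} and Chernov \cite{Chernov}. In the contact manifolds relevant here, they found that these invariants are just the Vassiliev invariants of framed knots. Cahn and Levi proved the virtual analogue. In particular, two virtual Legendrian knots that are framed isotopic and homotopic as Legendrian curves have the same Vassiliev invariants. Chernov and Sadykov \cite{CS1} later proved the Legendrian version of Kuperberg's theorem \cite{Kuperberg}, conjectured in \cite{CL}: every virtual Legendrian knot has a unique irreducible representative. They went on to construct a projection from virtual to classical Legendrian knots \cite{CS2}, modelled on that of Manturov \cite{Manturov}.

These results do not describe the map from virtual Legendrian knots to virtual framed knots. In \cite[Section 10]{CL} it is left open whether this map is onto, for lack of a Bennequin inequality. We supply one.

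\begin{thm}\label{bennequin}
There are an invariant $\tb$ of virtual framed knots, with values in $\frac12\Z$, and an integer invariant $\chi$ of virtual topological knots, with the following properties. Adding a positive twist to the framing raises $\tb$ by $1$, and every virtual Legendrian knot $L$ satisfies
$$2\tb(L)+|\mu(L)|\leq-\chi(L).$$
In particular, every virtual knot has infinitely many distinct framings that are not realized by any virtual Legendrian knot.
\end{thm}

In fact, adding handles never helps to realize a framing.

\begin{thm}\label{realization}
Let $(F,K)$ be a representative of least genus of a virtual framed knot. This virtual framed knot is realized by a virtual Legendrian knot with Maslov number $\mu$ if and only if $K$ is framed isotopic in $ST^*F$ to a Legendrian knot with Maslov number $\mu$.
\end{thm}

One might now expect every Legendrian representative to descend to the surface $F$. This is false by an arbitrarily wide margin.

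\begin{thm}\label{genus}
For every $n$ there are virtual Legendrian knots $K_0,K_1,\dots,K_n$ that are isotopic as virtual framed knots and homotopic as virtual Legendrian curves, such that $K_g$ has genus $g$.
\end{thm}

By the theorem of Cahn and Levi, all the $K_g$ have the same Vassiliev invariants. So these invariants cannot tell a classical Legendrian knot from one of large genus.

It remains to ask whether Vassiliev invariants at least determine the smooth type. For knots in $S^3$ this is a well-known open problem. Eisermann showed that the answer is no for knots in a Whitehead manifold \cite{Eisermann2}, and for rational invariants of knots in $S^2\times S^1$ \cite{Eisermann1}. We show that it is no for virtual links in spherical cotangent bundles.

\begin{thm}\label{links}
There are two-component links $L_1,L_2,\dots$ in $ST^*S^2$, no two of which are virtually isotopic and none of which is virtually isotopic to a split link, such that every Vassiliev invariant of virtual links, with values in any abelian group, takes the same value on all of them.
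\end{thm}

All four proofs lift isotopies to covering spaces of the surface, an idea we take from Chernov and Sadykov \cite{CS1}. In Section \ref{irreducible} we use it to give a short proof of their uniqueness theorem that also covers topological and framed knots. Theorem \ref{links} depends on the fact, due to Goussarov \cite{Goussarov} and Habiro \cite{Habiro}, that a local knot can be cancelled to any finite order. Theorem \ref{genus} starts from the phenomenon, found by Traynor \cite{Traynor}, that two parallel Legendrian circles can be exchanged smoothly but not by a Legendrian isotopy; see also \cite{CN}. We build this phenomenon into a knot and detect it with the sheaf quantization of Guillermou, Kashiwara and Schapira \cite{GKS}.

The proof of Theorem \ref{links} needs two components. We have not been able to decide the corresponding question for virtual knots, and our results say nothing about knots in $S^3$. Also, the knot $K_0$ in Theorem \ref{genus} depends on $n$. This leaves the following question, to be compared with the finiteness theorem of Colin, Giroux and Honda \cite{CGH}.

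\begin{ques}
Is each virtual framed knot realized by only finitely many virtual Legendrian knots?
\end{ques}

\section{Virtual Isotopy and Irreducible Representatives}\label{irreducible}

In this section knots may be topological, framed or Legendrian, and isotopies are taken in the same category. An embedding or a covering of surfaces induces an embedding or a covering of their spherical cotangent bundles, and this map preserves the contact structure.

\begin{defin}
Consider pairs $(F,K)$, where $F$ is a closed surface and $K$ is a knot or link in $ST^*F$. {\it Virtual isotopy} is the equivalence relation generated by isotopy of $K$, and by replacing $F$ with another closed surface that agrees with $F$ in a neighborhood of $\pi(K)$. Two pairs are {\it isomorphic} if they differ by an isotopy and a diffeomorphism of the surfaces.
\end{defin}

This is the relation of \cite{CL}. Components of $F$ that miss $\pi(K)$ may be discarded, so for knots we take $F$ to be connected.

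\subsection{Reductions}
Let $V$ be a connected surface with finitely generated fundamental group, either compact or without boundary. We write $\overline V$ for the closed surface obtained by capping the boundary circles or filling in the ends. A {\it core} of $V$ is a compact connected subsurface $N$ whose inclusion is a homotopy equivalence. Every compact subset of $V$ lies in a core. The complement of a core consists of annuli, so there is a diffeomorphism $\overline N\to\overline V$ that is the identity on $N$.

Suppose that after an isotopy $\pi(K)$ lies in the interior of a compact connected subsurface $N\subset F$. We call $(\overline N,K)$ a {\it reduction} of $(F,K)$. The genus of $\overline N$ is at most that of $F$. If the two are equal then $F\setminus N$ consists of disks, the two pairs are isomorphic, and the reduction is {\it trivial}. A pair with no nontrivial reduction is {\it irreducible}. Since the projection of a knot is connected, virtual isotopy of knots is generated by reductions.

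\subsection{Reductions as lifts}
Let $F\neq S^2$, and place the base point of $F$ on $\pi(K)$. Let $H\leq\pi_1F$ be a finitely generated subgroup that contains the class of $\pi(K)$, and let $F_H\to F$ be the corresponding covering. Then $K$ lifts to a knot $K_H$ in $ST^*F_H$. Put
$$(F,K)_H=(\overline{F_H},K_H).$$
An isotopy of $K$ moves the base point along a path, and we use this path to identify the fundamental groups. The isotopy lifts to an isotopy of $K_H$, so it does not change the isomorphism class of $(F,K)_H$.

\begin{lem}\label{lift}
Every reduction of $(F,K)$ is isomorphic to $(F,K)_H$ for some $H$.
\end{lem}
\pp Add to $N$ all disk components of its complement. This does not change $\overline N$, and it makes $\pi_1N\to\pi_1F$ injective. Take $H=\pi_1N$. Then $N$ lifts to a core of $F_H$. \qed

From now on we assume that the complementary disks have been added to $N$.

\begin{lem}\label{diamond}
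Any two reductions of a knot $(F,K)$ have a common reduction.
\end{lem}
\pp We may assume that both reductions are nontrivial, so $F\neq S^2$. There is an isotopy $K^t$ such that $K^i$ lies over a subsurface $N_i$ for $i=0,1$, and the two reductions are $(F,K)_{H_i}$ with $H_i=\pi_1N_i$. The group $H=H_0\cap H_1$ is finitely generated, because surface groups have the Howson property \cite{Greenberg}.

Lift the isotopy to $F_{H_0}$. The lift of $K^1$ lies over a component $W$ of the preimage of the interior of $N_1$. This component is the covering of the interior of $N_1$ with group $H$. Choose a core $N$ of $W$ whose interior contains the projection of the lifted knot. Then $\overline N$, with this knot, is a reduction of $(F,K)_{H_0}$. Since $N$ lifts to a core of $F_H$, that reduction is isomorphic to $(F,K)_H$. By symmetry $(F,K)_H$ is also a reduction of $(F,K)_{H_1}$. \qed

\begin{prop}\label{unique}
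A virtual topological, framed or Legendrian knot has exactly one irreducible representative, up to isomorphism. It is the representative of least genus, and it is obtained from any other one by a sequence of reductions.
\end{prop}
\pp Nontrivial reductions lower the genus, so repeating them leads to an irreducible pair. By Lemma \ref{diamond} and induction on the genus, this pair does not depend on the choices made. It is therefore unchanged by reductions, and these generate virtual isotopy. \qed

In the Legendrian category, Proposition \ref{unique} is the theorem of Chernov and Sadykov \cite{CS1}.

\subsection{Two-component links}
Call a two-component link {\it split} if it is isotopic to a link whose components have disjoint projections. We define reductions of a link over a connected surface as before, with $N$ connected and containing both projections.

\begin{prop}\label{uniquelinks}
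Let $L$ be a two-component link in $ST^*S^2$ that is not split. Then $L$ is not virtually isotopic to a split link. Any link in $ST^*S^2$ that is virtually isotopic to $L$ is isotopic to $L$.
\end{prop}
\pp As in Lemma \ref{lift}, a reduction of a link is obtained by lifting both components to a covering. Disjoint projections have disjoint lifts, so every reduction of a split link is split.

Next consider two nontrivial reductions of a link, given by subsurfaces $N_0$ and $N_1$. Choose a base point on each component. Let $\mathcal P_i$ be the set of homotopy classes of paths in $F$ from the first base point to the second that can be represented in $N_i$. We compare these sets using the isotopy. Lift the isotopy to $F_{H_0}$ as in Lemma \ref{diamond}. At its end, the two components lie over the same component of the preimage of $N_1$ if and only if $\mathcal P_0\cap\mathcal P_1\neq\emptyset$.

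If $\mathcal P_0\cap\mathcal P_1$ is empty, the first reduction is therefore split, and by symmetry so is the second. If it is not empty, use one of its elements to select the lift of the second component in each of $F_{H_0}$, $F_{H_1}$ and $F_H$. The proof of Lemma \ref{diamond} then gives a common reduction.

Now reduce a link until it is either split or irreducible. Record the symbol $*$ in the first case, and otherwise the isomorphism class of the irreducible link. Links whose components lie over different components of the surface are also assigned $*$. By the previous paragraphs and induction on the genus, the outcome is well defined and unchanged by reductions.

The outcome is also unchanged when the surface is replaced by another one that agrees with it near the projection. Indeed, if the projection is connected then the two pairs have a common reduction, and if not then both are split. So the outcome is an invariant of virtual isotopy. The proposition follows, since every link over $S^2$ is irreducible and every diffeomorphism of $S^2$ is isotopic to the identity. \qed

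\section{A Virtual Version of the Bennequin Number}

{\it Proof of Theorem \ref{realization}.} One direction is clear. For the other, let $(F',L)$ be a Legendrian representative of the virtual framed knot. By Proposition \ref{unique}, a sequence of reductions in the {\it framed} category leads from $(F',L)$ to $(F,K)$. The isotopies in these reductions need not be Legendrian. However, by Lemma \ref{lift} the first reduction is isomorphic, as a framed knot, to some $(F',L)_H$. This is a Legendrian knot, and its front has the same cusps, with the same signs, as the front of $L$. Repeating the argument, we arrive at a Legendrian knot that is isomorphic to $(F,K)$ as a framed knot and has Maslov number $\mu(L)$. \qed

We now define the invariants. Let $(F,K)$ be the irreducible representative of a virtual framed knot. If $F=S^2$, put $K^\flat=K$. Otherwise let $H$ be the cyclic subgroup generated by the class of $\pi(K)$. Then $F_H$ is a plane or an annulus, so $\overline{F_H}$ is a sphere, and we put $K^\flat=K_H$. In either case $K^\flat$ is a framed knot in $ST^*S^2=\R P^3$, well defined up to framed isotopy. Its underlying knot depends only on the virtual topological knot.

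Let $\widetilde K$ be the preimage of $K^\flat$ in $S^3$, oriented as a contact manifold. It is a framed link with one or two components.

\begin{defin}
The {\it virtual Bennequin number} $\tb(K)$ is half the linking number of $\widetilde K$ with its push-off along the framing. The number $\chi(K)$ is the largest Euler characteristic of a Seifert surface for $\widetilde K$ without closed components.
\end{defin}

{\it Proof of Theorem \ref{bennequin}.} Adding a twist to the framing commutes with reductions and with lifting. A positive twist on $K^\flat$ gives two positive twists on $\widetilde K$, so it raises $\tb$ by $1$.

Let $L$ be a virtual Legendrian knot. By Theorem \ref{realization} we may take its irreducible framed representative to be Legendrian, with Maslov number $\mu(L)$. Then $L^\flat$ is Legendrian with the same Maslov number, and $\widetilde L$ is a Legendrian link in the standard contact $S^3$. Its Bennequin number is $2\tb(L)$.

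The contact planes of $ST^*S^2$ are trivialized by the vector field tangent to the fibers. The tangent line of $L^\flat$ is parallel to this field exactly at the cusps, and each cusp contributes half a turn, with the sign of the cusp. So the rotation number of $L^\flat$ is $\pm\mu(L)/2$, and that of $\widetilde L$ is $\pm\mu(L)$. Bennequin's theorem \cite{Bennequin} says that the Bennequin number plus the absolute rotation number of a Legendrian link in $S^3$ is at most minus the Euler characteristic of any Seifert surface without closed components. Applied to $\widetilde L$, this is the stated inequality. \qed

The inequality is sharp. For an embedded circle on $S^2$ we have $\tb=-\frac12$, $\mu=0$ and $\chi=1$.

\section{Vassiliev Invariants of Virtual Links}

Links in this section are topological. As in \cite{CL}, an invariant of virtual links has {\it order} $\leq n$ if its alternating sum over the resolutions of $n+1$ transverse double points of a curve in any $ST^*F$ is zero. We use three facts about $C_k$-moves \cite[Sections 3, 5 and 6]{Habiro}; see also \cite{Goussarov}.
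\begin{enumerate}
\item A $C_k$-move takes place in an arbitrarily thin neighborhood of a tree whose ends lie on the link.
\item A $C_k$-move does not change Vassiliev invariants of order less than $k$.
\item For each knot $J$ in $S^3$ there is a knot $J'$ such that $J\#J'$ is $C_k$-equivalent to the unknot.
\end{enumerate}
If $L$ is a two-component link, $L\#J$ denotes the result of tying $J$ into the second component inside a small ball.

\begin{prop}\label{blind}
Let $L=A\cup B$ be a link in $ST^*F$, where $B$ is isotopic to $f\#J$ for a fiber $f$ and a knot $J$ in $S^3$. Then every Vassiliev invariant of virtual links takes the same value on $L$ as on the disjoint union of $(F,A)$ and $(S^2,f\#J)$.
\end{prop}
\pp Fix $k$ and choose $J'$ as in (3). Then $L$ is $C_k$-equivalent to $(L\#J')\#J$.

The second component of $L\#J'$ is isotopic to $f\#J\#J'$, so it can be changed into $f$ by $C_k$-moves and ambient isotopies. By (1) and general position, each move can be made in a ball that misses the first component. Hence $L\#J'$ is $C_k$-equivalent to a link $A'\cup f$ with $A'$ isotopic to $A$. It follows that $L$ is $C_k$-equivalent to $(A'\cup f)\#J$.

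The fiber $f$ projects to a point, and this point is not on $\pi(A')$. If $J$ is tied in a small enough ball, then $f\#J$ projects into a disk disjoint from $\pi(A')$. So $(A'\cup f)\#J$ is virtually isotopic to the disjoint union in the statement. Since $k$ was arbitrary, (2) finishes the proof. \qed

We now construct links that satisfy this hypothesis but are not split. Start with two fibers in $ST^*S^2=\R P^3$. Their rational linking number is $\pm\frac12$. Tie a trefoil into each, inside disjoint balls $B_1$ and $B_2$, to get a link $A_1\cup A_2$.

The complement of a fiber is a solid torus, and the meridian of the fiber is the square of a generator $u$ of its fundamental group. The other fiber represents $u^{\pm1}$. The trefoil group is $\Gamma=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$, where $\sigma_1$ is the meridian on $\partial B_i$ and $\sigma_2$ is conjugate to it. By van Kampen's theorem,
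\begin{equation}\label{amalgam}
\pi_1(\R P^3\setminus A_i)=\langle u\rangle*_{u^2=\sigma_1}\Gamma.
\end{equation}

Choose an arc $\alpha$ that starts on $A_1$ inside $B_1$, ends on $A_2$ inside $B_2$, and crosses each of $\partial B_1$ and $\partial B_2$ once. Choose it so that, for each $i$, the loop that runs from $\partial B_i$ along $\alpha$, once around $A_i$, and back represents $\sigma_2^{\pm1}$. Bring the two components together along $\alpha$ and insert $n$ full twists between them. Call the result $L_n$. We choose the sense of the twists so that the linking number of $L_n$ has absolute value $n+\frac12$. The knot types of the two components do not change.

\begin{lem}\label{nonsplit}
For $n\geq1$ the link $L_n$ is not split.
\end{lem}
\pp In the complement of either component, the other one is conjugate in \eqref{amalgam} to $u^{\pm1}\sigma_2^{\pm n}$. Here we use that the part of $\alpha$ outside the relevant ball only contributes a conjugation by a power of $u$. Neither factor lies in the amalgamated subgroup, so this element has translation length $2$ in the Bass--Serre tree. All translation lengths are even, so it is not a proper power.

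Suppose that $L_n$ is split. After an isotopy, a circle in $S^2$ separates the projections of its components. The torus over this circle divides $\R P^3$ into two solid tori whose cores are fibers. If the components have winding numbers $w_1$ and $w_2$ in these solid tori, then their linking number is $\pm w_1w_2/2$. Hence $|w_1w_2|=2n+1\geq3$, and $|w_i|\geq2$ for some $i$. Then one component is homotopic, in the complement of the other, to a proper power. This is a contradiction. \qed

{\it Proof of Theorem \ref{links}.} By Proposition \ref{blind}, every Vassiliev invariant takes the same value on all the $L_n$. They are not split, and they have different linking numbers in $\R P^3$. By Proposition \ref{uniquelinks}, no two of them are virtually isotopic, and none is virtually isotopic to a split link. \qed

\section{Construction of the Knots $K_g$}\label{construction}

We will use three standard operations on fronts.
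\begin{enumerate}
\item The first wavefront move creates a small swallowtail, with two cusps, on a smooth branch.
\item A cusp can be pulled along any generic immersed path that starts in the direction in which the cusp points. This produces a thin {\it finger}, whose two edges are parallel and have the same coorientation.
\item Two cusps that face each other, with the same coorientation, can be {\it joined}: they are replaced by two parallel branches.
\end{enumerate}
The first two operations are Legendrian isotopies. The third is a connected sum.

\subsection{Heads}\label{heads}
On the cylinder $\R/\Z\times\R$, with coordinates $(x,y)$, consider fronts without vertical tangents that are cooriented upward. Such a front lifts to the spherical cotangent bundle by recording its slope $p$.

Start with the circle $y=0$, oriented by increasing $x$. Create a small swallowtail above it, and pull the right cusp of the swallowtail upward along a path that soon becomes a line of slope $1$. Pulling it all the way to infinity gives a front $Q$, which we call a {\it head}. We arrange that:
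\begin{enumerate}
\item $Q$ lies in $\{y>-1\}$, and its part in $\{y\geq1\}$ consists of two parallel half-lines of slope $1$, called its {\it tail}.
\item On $Q$, and at every stage of its construction, all slopes are greater than $-\frac12$, and all slopes in $\{y\geq1\}$ are greater than $\frac12$.
\end{enumerate}

For $s\in[-2,2]$ let $Q^+_s$ be the translate of $Q$ by the vector $(s,s)$. Let $Q^-_s$ be the reflection of $Q^+_s$ in the circle $y=0$, again cooriented upward. We restrict both to the cylinder $C=\{|y|\leq5\}$. The tail of $Q^+_s$ leaves through the top of $C$, and the tail of $Q^-_s$ leaves through the bottom. Near $\partial C$ these fronts do not depend on $s$.

For $s=2$ the two heads lie on opposite sides of the circle $y=0$. We call this the {\it separated position}. For $s=-2$ the circle of $Q^+_s$ is at height $-2$ and the circle of $Q^-_s$ is at height $2$. We call this the {\it exchanged position}. By (2), in the exchanged position
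\begin{equation}\label{slopes}
\text{at each height, every slope of $Q^+_{-2}$ exceeds every slope of $Q^-_{-2}$.}
\end{equation}
So the lifts of the two heads are disjoint. The same inequality holds while their fingers are being pulled out of the two circles.

\begin{lem}\label{exchange}
The lifts of the separated and exchanged positions are framed isotopic, relative to $\partial C$. They are also homotopic as Legendrian curves, relative to $\partial C$.
\end{lem}
\pp The family $Q^+_s\cup Q^-_s$ is a Legendrian homotopy. To get an isotopy, choose a function $\rho(y)\geq0$ that equals $1$ for $|y|\leq4$ and vanishes near $\partial C$. Apply the diffeomorphism $(x,y,p)\mapsto(x,y,p\pm\tau\rho(y))$ to the framed lift of $Q^\pm_s$, and vary the parameters in three steps.

First keep $s=2$ and raise $\tau$ from $0$ to $1$. The two pieces stay disjoint because their projections are disjoint. Next keep $\tau=1$ and lower $s$ to $-2$. The projections can meet only where $|y|<3$. There $p>\frac12$ on one piece and $p<-\frac12$ on the other, so the pieces stay disjoint. Finally keep $s=-2$ and lower $\tau$ to $0$. The pieces stay disjoint by \eqref{slopes}. At both ends $\tau=0$, so the framings there are the Legendrian ones. \qed

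\subsection{Joining the heads}
Let $\Sigma$ be a sphere with $2n$ holes. Attach copies $C_1,\dots,C_n$ of $C$ to form a closed surface $F$ of genus $n$. Let $A_i$ be the circle $y=0$ in $C_i$. Put two heads in each $C_i$, and close each tail with a cusp just inside $\Sigma$. This gives a Legendrian link with components $\Lambda_1,\dots,\Lambda_{2n}$. We number them so that $\Lambda_1$ and $\Lambda_{2n}$ come from $C_1$.

For each $j\geq2$, create a swallowtail on the finger of $\Lambda_1$ inside $\Sigma$. Pull the cusp of $\Lambda_j$ along a path in $\Sigma$ until it faces one of the two new cusps. The two cusps of a swallowtail point in opposite directions, and the two edges of a finger have opposite orientations. So we can choose the new cusp to match that of $\Lambda_j$ in both coorientation and orientation. We arrange that each facing pair lies in its own small disk $D_j\subset\Sigma$, which meets the front in nothing else. Call the resulting link $\Lambda$. Joining all the facing pairs turns $\Lambda$ into a knot.

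\begin{defin}
For $0\leq g\leq n$, let $K_g$ be this knot when the heads in $C_1,\dots,C_g$ are in the exchanged position and all other heads are in the separated position.
\end{defin}

By Lemma \ref{exchange}, the $K_g$ are framed isotopic in $ST^*F$ and homotopic as Legendrian curves. The front of $K_g$ misses $A_{g+1},\dots,A_n$. Cutting along these curves and capping, we may regard $K_g$ as a knot over a closed surface $F_g$ of genus $g$. Let $\Sigma_g$ be the planar surface obtained from $F_g$ by removing the interiors of $C_1,\dots,C_g$. There are surjections
$$\pi_1\Sigma=\pi_1\Sigma_n\to\pi_1\Sigma_{n-1}\to\dots\to\pi_1\Sigma_1.$$

\subsection{Choosing the last path}
The front of $K_0$ is homotopic, in the complement of the $A_i$, to a loop
$$\gamma=u\,wvw^{-1}\in\pi_1\Sigma.$$
Here $u$ comes from the first $2n-1$ components and $v$ is a boundary loop coming from $\Lambda_{2n}$. The element $w$ can be prescribed freely by the choice of the last path. The front of $K_g$ is homotopic in $F_g$ to the image of $\gamma$. For $g\geq1$ the images of $u$ and $v$ in $\pi_1\Sigma_g$ are nontrivial. Indeed, in homology $v$ is one boundary class, and $u$ is a signed sum of the other $2g-1$.

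A loop {\it fills} a compact hyperbolic surface with geodesic boundary if its closed geodesic cuts the surface into disks and boundary-parallel annuli.

\begin{lem}\label{filling}
Let $S$ be a sphere with at least four holes, let $u,v\in\pi_1S$ be nontrivial, and let $Z$ be a nontrivial normal subgroup of $\pi_1S$. Then $uzvz^{-1}$ fills $S$ for some $z\in Z$.
\end{lem}
\pp Suppose that $\phi$ fills $S$ and commutes with neither $u$ nor $v$. Let $U^+$ and $U^-$ be small disjoint intervals around the attracting and repelling fixed points of $\phi$ on the circle at infinity. Neither $u$ nor $v$ fixes either of these points. So for large $m$, the element $\phi^mv\phi^{-m}$ maps the complement of $U^+$ into $U^+$, and $\phi^{-m}u\phi^m$ maps the complement of $U^-$ into $U^-$. Their product therefore has one fixed point in each interval, and its axis converges to the axis of $\phi$ as $m\to\infty$. This product is conjugate to $u\phi^{2m}v\phi^{-2m}$. For large $m$ its geodesic follows that of $\phi$ closely for several periods, and so it fills $S$.

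Every filling element has a conjugate that commutes with neither of two given nontrivial elements. Applying the first paragraph with $u$ and $v$ both replaced by a nontrivial element of $Z$, we find that $Z$ contains a filling element. Now take $\phi$ to be a suitable conjugate of that element, and put $z=\phi^{2m}$. \qed

We choose $w$ so that the image of $\gamma$ fills $\Sigma_g$ for every $g$ with $2\leq g\leq n$. For $g=2$ this is possible by Lemma \ref{filling}. Suppose that it holds for $2,\dots,g-1$. Apply the lemma to $u$ and $wvw^{-1}$ in $\pi_1\Sigma_g$, with $Z$ the kernel of $\pi_1\Sigma_g\to\pi_1\Sigma_{g-1}$, and replace $w$ by $zw$ for a lift of the resulting element $z$. This does not change the earlier images.

On the torus $F_1$, the front is homologous to $2A_1$, because both heads are oriented by increasing $x$. So for all $g\geq1$ we have the following.

\begin{lem}\label{curves}
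An essential simple closed curve in $F_g$ that misses a curve homotopic to the front of $K_g$ is isotopic to one of $A_1,\dots,A_g$.
\end{lem}

\section{Proof of Theorem \ref{genus}}

By Proposition \ref{unique} and Lemma \ref{curves}, it is enough to show that for $i\leq g$ no Legendrian isotopy in $ST^*F_g$ moves the front of $K_g$ off $A_i$. The obstruction will be a nonzero morphism between sheaves attached to two lifts of $K_g$.

\subsection{Sheaves on fronts}
Fix a field $\kk$. A {\it sheaf} on a surface $V$ will mean a bounded constructible complex of sheaves of $\kk$-vector spaces. For a locally closed set $W$, we write $\kk_W$ for the constant sheaf on $W$ extended by zero. A sheaf is {\it carried} by a Legendrian link in $ST^*V$ if its singular support is contained in the union of the zero section and the cone over the link. Such a sheaf is locally constant away from the front. With the conventions of \cite{KS}, both $\kk_{\{y\geq c\}}$ and $\kk_{\{y<c\}}$ are carried by the line $y=c$ with the upward coorientation.

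We use two known facts.
\begin{enumerate}
\item \cite[Section 3]{GKS} A compactly supported contact isotopy of $ST^*V$ induces an autoequivalence of the derived category of sheaves on $V$. It takes sheaves carried by a link to sheaves carried by the image of the link, and it does not change sheaves outside a compact subset of $V$. It also preserves the property of being simple, that is, of having one-dimensional microlocal stalk \cite[Section 7.5]{KS}.
\item \cite[Section 3]{STZ} In a disk that meets the front in a single cusp, a simple sheaf is the direct sum of a constant complex and a shift of $\kk_W$. Here $W$ is the region between the two branches of the cusp, including the lower branch and excluding the upper one, for the upward coorientation.
\end{enumerate}
Fact (2) holds because such a sheaf is described by two generization maps $M\to M'\to M$ whose composition is an isomorphism.

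The next lemma follows a sheaf through the joining of two cusps. It is an elementary instance of the principle that Lagrangian cobordisms act on sheaves; compare \cite{Li}.

Let $D\subset V$ be an open disk with coordinates $(x,y)\in(-2,2)^2$. Suppose that the front of a link $\Lambda$ meets $D$ in two facing cusps, cooriented upward, which bound the region
$$W=\{-h(x)\leq y<h(x)\},\qquad h(x)=\tfrac12\max(|x|-\tfrac12,0)^{3/2}.$$
Let $h'$ be a smooth function with $0<h'<2$ that equals $h$ for $|x|\geq1$. Joining the cusps gives a link $\Lambda'$ whose front bounds the strip $W'=\{-h'(x)\leq y<h'(x)\}$.

\begin{lem}\label{join}
Suppose that $G$ is carried by $\Lambda$ and that $G|_D$ is the direct sum of a constant complex and $\kk_W[d]$. Then there is a sheaf $G'$, carried by $\Lambda'$ and isomorphic to $G$ outside a compact subset of $D$, such that
$$\RHom(G',P)\cong\RHom(G,P)\quad\text{and}\quad\RHom(P,G')\cong\RHom(P,G)$$
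for every sheaf $P$ that is locally constant on $D$.
\end{lem}
\pp Put $T=W\cap\{|x|\leq1\}$ and $T'=W'\cap\{|x|\leq1\}$. These sets are relatively compact in $D$, and they are closed in $W$ and $W'$ respectively. Also $W\setminus T=W'\setminus T'$.

Since $\kk_T$ has compact support in $D$, the morphism $G|_D\to\kk_W[d]\to\kk_T[d]$ extends to $V$. Complete it to a triangle
$$E\to G\to\kk_T[d]\to E[1].$$
Then $E|_D$ is the direct sum of the constant complex and $\kk_{W'\setminus T'}[d]$. The exact sequence $0\to\kk_{W'\setminus T'}\to\kk_{W'}\to\kk_{T'}\to0$ gives a morphism $\kk_{T'}[d]\to E[1]$ on $D$, which also extends to $V$. Define $G'$ by the triangle
$$E\to G'\to\kk_{T'}[d]\to E[1].$$
On $D$ this sheaf is the direct sum of the constant complex and $\kk_{W'}[d]$. Away from the closure of $T\cup T'$ it agrees with $G$. So it is carried by $\Lambda'$.

Every nonempty vertical slice of $T$ or $T'$ is a half-open interval. Hence $\kk_T$ and $\kk_{T'}$ have no compactly supported cohomology. Since $P$ is constant on $D$, it follows that $\RHom(P,\kk_T)=0$, and by Verdier duality that $\RHom(\kk_T,P)=0$. The same holds for $T'$. By the two triangles, $G$ and $G'$ both have the same morphisms to and from $P$ as $E$ does. \qed

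\subsection{Two lifts of $K_g$}
Fix $i\leq g$. Glue copies $\Sigma_-$ and $\Sigma_+$ of $\Sigma_g$ to the bottom and the top of a copy of $C_i$. The resulting planar surface embeds, with essential boundary, in the infinite cyclic covering of $F_g$ dual to $A_i$. So its fundamental group injects into $\pi_1F_g$. Let $V\to F_g$ be the corresponding covering. It consists of $\Sigma_-\cup C_i\cup\Sigma_+$ together with annular ends, each of which begins with a lift of one of the cylinders $C_j$. The circle $A_i\subset C_i$ cuts $V$ into a lower half $V_-$ and an upper half $V_+$.

Let $K_\pm$ be the lift of $K_g$ whose part over $\Sigma_g$ lies over $\Sigma_\pm$, and let $\Lambda_\pm$ be the corresponding lift of $\Lambda$. In the central cylinder $C_i$, the head $Q^-_{-2}$ belongs to $K_-$ and the head $Q^+_{-2}$ belongs to $K_+$.

\begin{lem}\label{hom}
There are sheaves $P_\pm$ on $V$, carried by $K_\pm$, such that $P_-$ vanishes near the ends of $V_+$, $P_+$ vanishes near the ends of $V_-$, and $\RHom(P_-,P_+)\neq0$.
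\end{lem}
\pp Retracting all fingers is a Legendrian isotopy from $\Lambda_-\cup\Lambda_+$ to a link whose front is a union of disjoint embedded circles. To each circle we attach the constant sheaf on one of its two sides. We take that side open or closed, so that the sheaf is carried by the circle with its given coorientation.

A circle other than the two central ones either bounds a disk in $\Sigma_\pm$ or cuts off an annular end of $V$. For it we use that disk or that end. The central circle of $\Lambda_-$ is $y=2$, and for it we use the open lower side $Y_-$. The central circle of $\Lambda_+$ is $y=-2$, and for it we use the closed upper side $Y_+$. Then
\begin{equation}\label{overlap}
\RHom(\kk_{Y_-},\kk_{Y_+})=R\Gamma(Y_-\cap Y_+;\kk)=H^*\bigl(S^1\times[-2,2);\kk\bigr)\neq0.
\end{equation}

Extend the isotopy that pulls out the fingers to a compactly supported contact isotopy, and apply fact (1). We obtain a simple sheaf for each component of $\Lambda_\pm$. Let $G_\pm$ be the direct sum of shifts of these sheaves. The shifts are chosen as follows. Over the lift of $D_j$ to $\Sigma_\pm$, fact (2) provides one cusp sheaf from $\Lambda_1$ and one from $\Lambda_j$. We shift the summand belonging to $\Lambda_j$ so that these two have the same degree.

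By \eqref{overlap}, $\RHom(G_-,G_+)$ has a nonzero direct summand. By the choice of sides, $G_\pm$ vanishes near the ends of $V_\mp$. The front of $\Lambda_\pm$ misses $\Sigma_\mp$, so $G_\pm$ is locally constant on the disks in which the cusps of $\Lambda_\mp$ are joined. Applying Lemma \ref{join} in each lifted disk in turn, we obtain $P_-$ and $P_+$. \qed

{\it Proof of Theorem \ref{genus}.} We showed in Section \ref{construction} that the $K_g$ are framed isotopic and homotopic as Legendrian curves, and that $K_g$ has a representative over $F_g$. Suppose that this representative is not irreducible. Then a Legendrian isotopy moves its front off an essential simple closed curve. By Lemma \ref{curves}, after a further isotopy of $F_g$ this curve is some $A_i$ with $i\leq g$.

Lift the isotopy to $V$. It takes $K_-\cup K_+$ to a link $K_-'\cup K_+'$ whose front misses the whole preimage of $A_i$. We claim that some lift of $A_i$, parallel to the central one, has the front of $K_-'$ below it and the front of $K_+'$ above it.

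If $g\geq2$, the front of $K'_\pm$ is homotopic to a loop that fills $\Sigma_\pm$. Such a loop cannot be homotoped into $V_\mp$, so the central lift of $A_i$ has the required property. If $g=1$, then $V$ is a cylinder, and $K'_+$ is the image of $K'_-$ under the deck translation that takes $\Sigma_-$ to $\Sigma_+$. The two fronts then lie in consecutive annuli between lifts of $A_1$, with that of $K'_-$ in the lower one. This proves the claim.

Extend the lifted isotopy to a compactly supported contact isotopy. By fact (1), it takes the sheaves of Lemma \ref{hom} to sheaves $P'_\pm$ carried by $K'_\pm$. They have the same vanishing near the ends, and $\RHom(P'_-,P'_+)\neq0$.

On the other hand, $P'_-$ is locally constant on a connected neighborhood of the closed upper side of the separating circle, and it vanishes near the ends of that side. So it vanishes on that whole neighborhood. In the same way $P'_+$ vanishes on a neighborhood of the closed lower side. The two sheaves therefore have disjoint supports, and $\RHom(P'_-,P'_+)=0$.

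This contradiction shows that $(F_g,K_g)$ is irreducible. By Proposition \ref{unique}, $K_g$ has genus $g$. \qed

\end{document}
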